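\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\sgn}{sgn}

\title{Cross-ratio degrees and relations among perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cross-ratio degree is the number of ways to place $n$ points on $\P^1$ so that $n-3$ chosen cross-ratios take general values. Silversmith bounded these numbers by counts of perfect matchings, and evaluated them for triangulated polygons. We give an exact formula for every cross-ratio degree: it is the dimension of the span of the perfect matchings modulo an explicit list of linear relations. This yields a combinatorial lower bound and determines exactly when the matching bound is attained. The proof shows that the solutions are pairwise orthogonal vectors in the span of the matchings. We also prove that the cross-ratio degree of a quadrangulated sphere is Crapo's beta invariant, and that all solutions are real when the prescribed cross-ratios exceed $1$.
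\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a set of $n$ \emph{marks}, and let $M_{0,V}$ be the space of injective maps $V\to\P^1$ modulo $\mathrm{PGL}_2(\C)$. Choose a set $P\subseteq V$ of at least three marks, called \emph{pins}. Put $k=n-\abs{P}$, and choose $4$-element subsets $S_1,\ldots,S_k\subseteq V$. Forgetting marks gives a map
\begin{equation}\label{eq:Pi}
\pi:M_{0,V}\to M_{0,P}\times\prod_{j=1}^kM_{0,S_j}
\end{equation}
between varieties of dimension $n-3$. Let $d$ be its degree, with $d=0$ if $\pi$ is not dominant. When $\abs P=3$ the first factor is a point, and $d$ is the \emph{cross-ratio degree} of $S_1,\ldots,S_{n-3}$. Larger sets of pins give no new numbers, since a point of $M_{0,P}$ is specified by $\abs P-3$ cross-ratios, but they are convenient for induction.

A \emph{matching} is a bijection $m:\{1,\ldots,k\}\to V\setminus P$ with $m(j)\in S_j$ for all $j$. Let $\Mat$ be the set of matchings, and let $\C^{\Mat}$ be the vector space with basis $\Mat$. Silversmith \cite[Thm.~1.1]{Sil21} proved that $d\le\abs{\Mat}$. We determine the difference.

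For each $j$, choose four distinct complex numbers $(t_{j,a})_{a\in S_j}$. For a triple $T=\{a,b,c\}\subseteq S_j$, let $\rho_j^T\in\C^{S_j}$ be the vector, well defined up to sign, with entries
\[
t_{j,b}-t_{j,c},\qquad t_{j,c}-t_{j,a},\qquad t_{j,a}-t_{j,b}
\]
at $a,b,c$ and entry $0$ at the fourth mark. Suppose that $J\subseteq\{1,\ldots,k\}$ is nonempty, and that triples $T_j\subseteq S_j$ for $j\in J$ satisfy
\[
\Big\lvert\bigcup_{j\in J}T_j\Big\rvert\le\abs J+1.
\]
For each choice of marks $a_j\in S_j$ for $j\notin J$, we then call the vector
\begin{equation}\label{eq:Relation}
\sum_{\substack{m\in\Mat\\ m(j)=a_j\text{ for }j\notin J}}\Big(\prod_{j\in J}\rho^{T_j}_{j,m(j)}\Big)\,m\ \in\ \C^{\Mat}
\end{equation}
a \emph{relation}. Let $\Rel\subseteq\C^{\Mat}$ be the span of all relations. Our main result is:

\begin{thm}\label{thm:main}
If the numbers $t_{j,a}$ are general, then $d=\abs{\Mat}-\dim\Rel$.
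\end{thm}

For example, let $S_1=\{1,2,3,4\}$, $S_2=\{1,2,3,5\}$ and $P=\{3,4,5\}$. There are two matchings, and the only relation comes from $T_1=T_2=\{1,2,3\}$. Hence $d=1$.

The matchings that occur in relations are easy to describe. Given a matching $m$, call the other three marks of $S_j$ the \emph{parents} of $m(j)$; pins have no parents. Call $m$ \emph{collapsible} if there is a set $A$ of at least two marks such that every mark of $A$, with at most one exception, has at least two parents in $A$.

\begin{cor}\label{cor:Sharp}
The degree $d$ is at least the number of non-collapsible matchings. Moreover, $d=\abs{\Mat}$ if and only if no matching is collapsible.
\end{cor}

Our method also gives a closed formula for every simple quadrangulation of the sphere. Such a quadrangulation is the vertex--face incidence graph of a $2$-connected plane graph $G$, where $G$ has at least two edges and no loops, but may have parallel edges. Let $V$ consist of the vertices and faces of $G$. For an edge $e$, let $v,f,w,g$ be its two ends and two faces, listed counterclockwise around its midpoint starting from an end. Put
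\[
S_e=\{v,f,w,g\},\qquad q_e=\frac{(z_f-z_v)(z_g-z_w)}{(z_g-z_v)(z_f-z_w)}.
\]
There are $n-2$ edges, and the product of all the $q_e$ is $1$. We therefore omit one edge $e_0$, with ends $s$ and $s'$. An orientation of $G$ is \emph{bipolar} if it is acyclic, with unique source $s$ and unique sink $s'$. By Greene and Zaslavsky \cite{GZ83}, the number of bipolar orientations is Crapo's invariant $\beta(G)$, the coefficient of $x$ in the Tutte polynomial. It is positive because $G$ is $2$-connected \cite{Cra67}.

\begin{thm}\label{thm:planar}
The cross-ratio degree of $(S_e)_{e\ne e_0}$ is $\beta(G)$. If each $q_e$ with $e\ne e_0$ is assigned a real value greater than $1$, then every solution in $M_{0,V}$ is real and nondegenerate. For general such values, the solutions are in bijection with the bipolar orientations of $G$.
\end{thm}

\subsection*{Motivation}
Cross-ratio degrees include the numbers of realizations of minimally rigid graphs on the sphere \cite{GGS20}, the multiplicities of tropical curves with cross-ratio conditions \cite{Gol21}, and the degrees of systems of dihedral coordinates on $M_{0,n}$ \cite{Sil23}. Any one of them can be computed by a recursion \cite{Gol21,GGS20}, which counts trivalent trees \cite[Cor.~3.3]{BELL}, or by a signed expansion in the cohomology of $\Mbar_{0,n}$. The problem posed in \cite{Sil21,Sil23} is to express the degree through the combinatorial structure of the sets $S_j$.

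Several partial answers are known. There is a Hall-type criterion for the degree to be nonzero \cite{JK15,BELL}. The degree is at most $1$ if the sets $S_j$ have a common mark \cite{CT13}. For the diagonals of a triangulated polygon with $I$ internal triangles, it is $2^I$ \cite{Sil23}. The matching bound has been extended to Kapranov degrees \cite{BELL} and to configurations in higher-dimensional projective spaces \cite{FNS26}, in both cases as an inequality.

That inequality is often strict. In the random experiments of \cite{Sil21} with $n=15$, it was strict about two thirds of the time, even with the best choice of three pins. For the corresponding bound in rigidity theory, Bartzos, Emiris and Schicho \cite{BES20} test exactness algebraically, using Bernstein's second theorem. Theorem \ref{thm:main} accounts for the discrepancy in every cross-ratio problem, and Corollary \ref{cor:Sharp} decides exactness combinatorially.

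\begin{rem}
Theorem \ref{thm:main} also computes all Kapranov degrees in the sense of \cite{BELL}. If the distinguished mark is placed at $\infty$, a general hyperplane section of a Kapranov map has the form $\sum\gamma_az_a=0$ with $\sum\gamma_a=0$. Adding the successive partial barycenters as new marks splits this into three-term equations, each of which prescribes a general cross-ratio.
\end{rem}

\subsection*{Idea of proof}
We put a diagonal bilinear form on $\C^{\Mat}$ and attach a vector to each point of a fiber of $\pi$. The pairing of two such vectors is a determinant. For a point paired with itself it is the Jacobian of $\pi$. For two different points it vanishes, because their difference lies in the kernel of the matrix. All of these vectors are orthogonal to $\Rel$, so $d\le\abs{\Mat}-\dim\Rel$.

For the reverse inequality we drop the last cross-ratio condition, which leaves a curve in $\Mbar_{0,V}$. Replacing that condition by a pin, in all possible ways, overcounts $d$ by a sum over boundary points of the curve. Lemma \ref{lem:Key} shows that the limits of our vectors at these boundary points supply exactly the required number of new relations.

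The determinant is a Bezoutian, and its vanishing is a version of the averaging principle in rigidity theory; see \cite{CW10}. For Theorem \ref{thm:planar} we make the form definite by Kasteleyn's sign argument \cite{Kas67}. Deducing reality from a definite form follows the example of Mukhin, Tarasov and Varchenko \cite{MTV09}. The lower bound in Theorem \ref{thm:planar} comes from deforming the fixed-energy harmonic functions of Abrams and Kenyon \cite{AK17}, which describe rectangle tilings with prescribed areas. Tilings with prescribed masses for other densities were studied by Felsner \cite{Fel14}; the density relevant here is $dx\,dy/(x-y)^2$.

\subsection*{Open problems}
Theorem \ref{thm:main} presents a $d$-dimensional vector space by generators and relations. Is there a simple rule, like the no-broken-circuit rule for matroids, that selects $d$ matchings forming a basis? We also leave open the question in \cite{Sil23} of the growth rate of the largest cross-ratio degree on $n$ marks. Maniyar \cite{Man26} has determined the largest degree for $n=8$.

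\section{Basic lemmas}
We regard $\C^{S_j}$ as a subspace of $\C^V$, and we multiply vectors coordinatewise. Put
\[
\omega_{j,a}=\prod_{b\in S_j\setminus\{a\}}(t_{j,a}-t_{j,b}),\qquad (\mu,\nu)_j=\sum_{a\in S_j}\omega_{j,a}\mu_a\nu_a\quad\text{for }\mu,\nu\in\C^{S_j},
\]
and consider the plane
\[
R_j=\Big\{\mu\in\C^{S_j}:\sum_a\mu_a=\sum_a\mu_at_{j,a}=0\Big\}.
\]
By Lagrange interpolation, $\sum_ap(t_{j,a})/\omega_{j,a}=0$ for every polynomial $p$ of degree at most $2$. It follows that
\begin{equation}\label{eq:Rj}
R_j=\big\{\big(\ell(t_{j,a})/\omega_{j,a}\big)_{a\in S_j}:\deg\ell\le1\big\},
\end{equation}
and that $R_j$ is its own orthogonal complement for $(\ ,\ )_j$.

A nonzero vector of $R_j$ has at least three nonzero entries. For $A\subseteq V$, let $R_j^A\subseteq R_j$ consist of the vectors supported in $A$. It is spanned by the $\rho_j^T$ with $T\subseteq S_j\cap A$. Its dimension is $\abs{S_j\cap A}-2$ when $\abs{S_j\cap A}\ge3$.

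For a tuple $\mu=(\mu_1,\ldots,\mu_k)$ with $\mu_j\in\C^{S_j}$, set
\[
[\mu]=\sum_{m\in\Mat}\mu_{1,m(1)}\cdots\mu_{k,m(k)}\,m\ \in\ \C^{\Mat}.
\]
This is multilinear in $\mu$. Hence $\Rel$ is the span of the vectors $[\nu]$ for which there are a nonempty index set $J$ and a set $A\subseteq V$ with
\begin{equation}\label{eq:Crowded}
\abs A\le\abs J+1\qquad\text{and}\qquad\nu_j\in R_j^A\text{ for all }j\in J.
\end{equation}

Order $V\setminus P$, so that each matching has a sign. Define a nondegenerate symmetric bilinear form on $\C^{\Mat}$ by making distinct matchings orthogonal and setting
\[
\langle m,m\rangle=\sgn(m)\prod_j\omega_{j,m(j)}.
\]
Then $\langle[\mu],[\nu]\rangle=\det(\omega_{j,a}\mu_{j,a}\nu_{j,a})_{1\le j\le k,\,a\in V\setminus P}$, where the entries with $a\notin S_j$ are zero. We call the linear functionals
\[
\Gamma_j(\xi)=(\mu_j\xi,\nu_j)_j=(\mu_j,\nu_j\xi)_j,\qquad\xi\in\C^V,
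\]
the \emph{rows} of the pair $\mu,\nu$. Thus
\begin{equation}\label{eq:Test}
\langle[\mu],[\nu]\rangle=0\iff\text{some nonzero $\xi\in\C^V$ with $\xi|_P=0$ is killed by all rows.}
\end{equation}
In particular, the pairing vanishes if the rows are linearly dependent.

We say that $\mu_j\in R_j$ \emph{fits} $z\in\C^V$ if $\mu_jz\in R_j$. A tuple $\mu$ fits $z$ if every $\mu_j$ does.

\begin{lem}\label{lem:Fit}
Suppose that the numbers $(z_a)_{a\in S_j}$ are distinct. A nonzero $\mu_j\in R_j$ fitting $z$ exists if and only if these numbers have the same cross-ratio as $(t_{j,a})_{a\in S_j}$. In that case $\mu_j$ is unique up to scaling, its four entries are nonzero, and $\xi\mapsto(\mu_j\xi,\mu_j)_j$ is a nonzero multiple of the differential of the cross-ratio at $z$.
\end{lem}
\begin{proof}
Let $\mu_j$ correspond to $\ell\ne0$ in \eqref{eq:Rj}. It fits $z$ exactly when there is a polynomial $h$ of degree at most $1$ with $\ell(t_{j,a})z_a=h(t_{j,a})$ for all $a\in S_j$. In that case $h/\ell$ takes at least three distinct values, so it is a M\"obius transformation. Then $h$ and $\ell$ have no common zero, so every $\ell(t_{j,a})$ is nonzero, and $h/\ell$ sends each $t_{j,a}$ to $z_a$. Conversely, if such a transformation exists, it is unique and its denominator provides $\ell$.

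Since $R_j$ is isotropic, the nonzero functional $\xi\mapsto(\mu_j\xi,\mu_j)_j$ kills $1$, $z$ and $z^2$. So does the differential of the cross-ratio, by M\"obius invariance. These three vectors span a hyperplane in $\C^{S_j}$, so the two functionals are proportional.
\end{proof}

We need a version in which one mark may lie at infinity.

\begin{lem}\label{lem:Bubble}
Let $A\subseteq V$ satisfy $\abs{S_j\cap A}\ge3$, and let $u\in\C^A$ have distinct entries. Place each $a\in S_j\cap A$ at $u_a$, and place the mark of $S_j\setminus A$, if there is one, at $\infty$. The symmetric form $(\mu,\nu)\mapsto(\mu u,\nu)_j$ on $R_j^A$ is degenerate if and only if these four points have the same cross-ratio as $(t_{j,a})_{a\in S_j}$. If $\mu\ne0$ lies in its kernel, then $\xi\mapsto(\mu\xi,\mu)_j$ is a nonzero multiple of the differential of this cross-ratio, as a function of $u$.
\end{lem}
\begin{proof}
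If $S_j\subseteq A$, then $\mu$ lies in the kernel exactly when $\mu u\in R_j^\perp=R_j$, and Lemma \ref{lem:Fit} applies.

Suppose $S_j\setminus A=\{b\}$. Then $R_j^A$ is spanned by the vector $\mu$ corresponding to $\ell(t)=t-t_{j,b}$. The functional $\xi\mapsto(\mu\xi,\mu)_j$ on $\C^{S_j\cap A}$ is nonzero, and its kernel is spanned by $1$ and $\big(1/(t_{j,a}-t_{j,b})\big)_a$. So it kills $u$ exactly when the M\"obius transformation taking $t_{j,a}$ to $u_a$ for $a\ne b$ has its pole at $t_{j,b}$. In that case its kernel is spanned by $1$ and $u$, and these also span the kernel of the differential.
\end{proof}

The next two lemmas give the orthogonality statements. The first allows the entries of $z$ or $z'$ to coincide.

\begin{lem}\label{lem:Orthogonal}
Suppose that $\mu$ fits $z$ and $\nu$ fits $z'$, where $z\ne z'$ and $z|_P=z'|_P$. Then $\langle[\mu],[\nu]\rangle=0$.
\end{lem}
\begin{proof}
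Since $R_j$ is isotropic, $\Gamma_j(z-z')=(\mu_jz,\nu_j)_j-(\mu_j,\nu_jz')_j=0$ for all $j$. Apply \eqref{eq:Test}.
\end{proof}

\begin{lem}\label{lem:Relations}
Suppose that $\nu$, $J$ and $A$ satisfy \eqref{eq:Crowded}. If $z\in\C^V$ has distinct entries and $\mu_j$ fits $z$ for all $j\in J$, then $\langle[\mu],[\nu]\rangle=0$.
\end{lem}
\begin{proof}
We may assume $\abs A\ge3$, since otherwise $[\nu]=0$. The rows $\Gamma_j$ with $j\in J$ are supported in $A$ and kill $1$ and $z$. They therefore lie in a space of dimension $\abs A-2<\abs J$, and are dependent.
\end{proof}

The relations \eqref{eq:Relation} have entries in $\Q[t_{j,a}]$, so $\dim\Rel$ takes its general value whenever the $t_{j,a}$ are algebraically independent. \emph{Until the end of Section \ref{sec:Key}, we choose the $t_{j,a}$, together with positions for the pins, algebraically independent over $\Q$.} They define a general point of the target of \eqref{eq:Pi}.

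\begin{cor}\label{cor:Upper}
$d\le\abs{\Mat}-\dim\Rel$.
\end{cor}
\begin{proof}
The fiber of $\pi$ over our point has $d$ elements, and $\pi$ is \'etale at each. Represent them by vectors $z\in\C^V$ that agree on $P$. For each $z$, choose a tuple $\mu^z$ of nonzero vectors fitting $z$. The vectors $[\mu^z]$ are pairwise orthogonal by Lemma \ref{lem:Orthogonal}, and they lie in $\Rel^\perp$ by Lemma \ref{lem:Relations}.

Suppose that $\xi$ vanishes on $P$ and is killed by the rows of $\mu^z,\mu^z$. By Lemma \ref{lem:Fit}, the tangent vector to $M_{0,V}$ defined by $\xi$ is killed by $d\pi$, so it is zero. This means that $\xi$ is a polynomial of degree at most $2$ in $z$. As $\xi$ vanishes at three pins, $\xi=0$. Thus $\langle[\mu^z],[\mu^z]\rangle\ne0$, and the $d$ vectors $[\mu^z]$ are linearly independent.
\end{proof}

\section{Key lemma and proof of Theorem \ref{thm:main}}\label{sec:Key}
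Assume $k\ge1$. For $a\in S_k\setminus P$, consider the problem with pins $P\cup\{a\}$ and sets $S_1,\ldots,S_{k-1}$. Write $d_a$, $\Mat_a$ and $\Rel_a$ for its degree, its matchings and its space of relations. Extending each $m\in\Mat_a$ by $m(k)=a$ gives
\begin{equation}\label{eq:Split}
\Mat=\bigsqcup_{a\in S_k\setminus P}\Mat_a,\qquad \Rel':=\bigoplus_{a\in S_k\setminus P}\Rel_a\subseteq\Rel.
\end{equation}
Here $\Rel'$ is spanned by the relations \eqref{eq:Relation} with $k\notin J$.

Let $C$ be the fiber over our general point of
\[
\pi':\Mbar_{0,V}\to\Mbar_{0,P}\times\prod_{j<k}\Mbar_{0,S_j}.
\]
Apply generic smoothness to $\pi'$ and to its restriction to each boundary stratum. We find that $C$ is a smooth projective curve, possibly empty or disconnected, which avoids all strata of codimension at least $2$. Moreover, the restriction of $\pi'$ to a boundary divisor is \'etale at each point of $C$ on that divisor. In particular, $C$ meets the boundary transversally in finitely many points.

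Fixing the positions of three pins gives a morphism $z_a:C\to\P^1$ for each $a\in V$, constant if $a\in P$. We choose the coordinate on $\P^1$ so that every $z_a$ is finite at every boundary point of $C$. Each component of $C$ meets the boundary, because $M_{0,V}$ is affine, so the $z_a$ are rational functions. For $a\in S_k\setminus P$, the degree of $z_a$ on $C$ is $d_a$. The degree on $C$ of the cross-ratio of $S_k$ is $d$. (Degrees are summed over components.)

Let $x$ be a boundary point of $C$. It represents a curve with two components, and exactly one of them carries at most one pin. Let $A=A_x$ be the set of marks on that component, and let $B=V\setminus A$. Write $\star$ and $\dagger$ for the node on the $A$-component and on the $B$-component. The vector $z(x)\in\C^V$ is the configuration on the $B$-component, with all marks of $A$ at the position $z_\dagger$ of the node. If $\epsilon$ is a local coordinate on $C$ at $x$, transversality gives
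\begin{equation}\label{eq:Expansion}
z_a=z_\dagger+\epsilon u_a+O(\epsilon^2)\qquad(a\in A).
\end{equation}
Here $u=u^x\in\C^A$ has distinct entries, and is the configuration on the $A$-component with $\star$ at $\infty$.

For $j<k$ the cross-ratio of $S_j$ does not degenerate at $x$, so $\abs{S_j\cap A}\ne2$. Put
\[
J_x=\{j<k:\abs{S_j\cap A}\ge3\}.
\]
On the boundary divisor through $x$, the map $\pi'$ is the product of the two maps
\[
\pi_A:\Mbar_{0,A\cup\{\star\}}\to\prod_{j\in J_x}\Mbar_{0,S_j},\qquad
\pi_B:\Mbar_{0,B\cup\{\dagger\}}\to\Mbar_{0,P}\times\prod_{j<k,\ j\notin J_x}\Mbar_{0,S_j}.
\]
Both are therefore \'etale at the points given by $x$. In particular,
\begin{equation}\label{eq:Count}
\abs{J_x}=\abs{A_x}-2.
\end{equation}

For $j<k$, Lemma \ref{lem:Fit} defines a rational map $C\dashrightarrow\P(R_j)$, which extends over $x$. Lift it near $x$ to a nowhere vanishing holomorphic function $\mu_j(\epsilon)\in R_j$, and put $\mu_j^x=\mu_j(0)$.

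\begin{lem}\label{lem:Limit}
For every $j<k$, the vector $\mu_j^x$ fits $z(x)$. If $j\in J_x$, then $\mu_j^x\in R_j^A$, and $(\mu_j^xu,\nu)_j=0$ for all $\nu\in R_j^A$.
\end{lem}
\begin{proof}
The first statement holds by continuity. Let $j\in J_x$. The vector $\mu_j^x\cdot(z(x)-z_\dagger)$ lies in $R_j$ and has at most one nonzero entry, so it is zero. Hence $\mu_j^x$ is supported in $A$. For $\nu\in R_j^A$, the identity $\big(\mu_j(\epsilon)\cdot(z-z_\dagger),\nu\big)_j=0$ holds near $x$ and involves only the marks of $A$. Divide it by $\epsilon$, use \eqref{eq:Expansion}, and let $\epsilon\to0$.
\end{proof}

Let $Z$ be the set of boundary points $x$ of $C$ with $\abs{S_k\cap A_x}\ge3$. Define a vector space and a linear map
\[
E=\bigoplus_{x\in Z}R_k^{A_x},\qquad \iota:E\to\C^{\Mat},\qquad \iota(\nu)=[\mu_1^x,\ldots,\mu_{k-1}^x,\nu]\quad\text{for }\nu\in R_k^{A_x}.
\]

\begin{lem}\label{lem:Key}
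The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\dim E=\sum_{a\in S_k\setminus P}d_a-d$.
\item The image of $\iota$ lies in $\Rel$ and is orthogonal to $\Rel'$.
\item The form $\langle\iota(\cdot),\iota(\cdot)\rangle$ on $E$ is nondegenerate.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $S_k=\{a,b,c,e\}$. After homogenizing, the products
\[
(z_a-z_c)(z_b-z_e)\qquad\text{and}\qquad(z_a-z_e)(z_b-z_c)
\]
are sections of $\bigotimes_{i\in S_k}z_i^*\mathcal O(1)$, a line bundle on $C$ of degree $\sum_{i\in S_k\setminus P}d_i$. Neither vanishes on a whole component, and their ratio has degree $d$. Both vanish at a point exactly when at least three of $z_a,z_b,z_c,z_e$ coincide there, that is, at the points of $Z$. By \eqref{eq:Expansion}, both vanish at $x\in Z$ to order $\abs{S_k\cap A_x}-2=\dim R_k^{A_x}$. This proves (i).

(ii) Let $\nu\in R_k^{A_x}$. By \eqref{eq:Count} and Lemma \ref{lem:Limit}, the tuple defining $\iota(\nu)$ satisfies \eqref{eq:Crowded} with $J=J_x\cup\{k\}$ and $A=A_x$. Thus $\iota(\nu)\in\Rel$. For small $\epsilon\ne0$, Lemma \ref{lem:Relations} shows that $[\mu_1(\epsilon),\ldots,\mu_{k-1}(\epsilon),\nu]$ is orthogonal to $\Rel'$. Hence so is its limit $\iota(\nu)$.

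(iii) We first show that distinct summands of $E$ are orthogonal. Let $x\ne y$ be points of $Z$, and let $\nu\in R_k^{A_x}$ and $\nu'\in R_k^{A_y}$. The vector $\nu$ fits $z(x)$, since $z(x)$ is constant on the support of $\nu$. Likewise $\nu'$ fits $z(y)$. If $z(x)\ne z(y)$, then $\langle\iota(\nu),\iota(\nu')\rangle=0$ by Lemmas \ref{lem:Limit} and \ref{lem:Orthogonal}.

Suppose instead that $z(x)=z(y)$. Then $A_x=A_y=A$ and $J_x=J_y$, and the two $B$-components agree. The two $A$-components must differ, so $1,u^x,u^y$ are linearly independent in $\C^A$. For $j\in J_x$, the row $\Gamma_j(\xi)=(\mu_j^x\xi,\mu_j^y)_j$ is supported in $A$ and kills these three vectors, by Lemma \ref{lem:Limit}. We thus have $\abs A-2$ rows in a space of dimension $\abs A-3$, and again the pairing is zero.

It remains to prove that the form is nondegenerate on each summand. Fix $x\in Z$ and a nonzero $\nu\in R_k^A$. The curve $C$ does not depend on the numbers $t_{k,a}$, and it has finitely many boundary points. By genericity, the cross-ratio of $S_k$ at $x$ differs from that of $(t_{k,a})_a$. Lemma \ref{lem:Bubble} then provides $\nu'\in R_k^A$ with $(\nu u,\nu')_k\ne0$. We claim that $\langle\iota(\nu),\iota(\nu')\rangle\ne0$.

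Let $\xi\in\C^V$ vanish on $P$ and be killed by all rows of this pair. By Lemmas \ref{lem:Limit} and \ref{lem:Bubble}, the rows with $j\in J_x$ are, up to nonzero scalars, the differentials of the coordinates of $\pi_A$ at $u$. Since $\pi_A$ is \'etale there, $\xi|_A$ is a linear combination of $1$ and $u$. The row $\Gamma_k$ is supported in $A$, and it kills $1$ but not $u$. Hence $\xi|_A$ is constant.

Thus $\xi$ defines a first-order motion of the points $B\cup\{\dagger\}$ that fixes the pins. For $j<k$ with $j\notin J_x$, the entries of $z(x)$ on $S_j$ are distinct, so Lemma \ref{lem:Fit} shows that this motion preserves the cross-ratio of $S_j$. Since $\pi_B$ is \'etale, $\xi$ is a polynomial of degree at most $2$ in $z(x)$. It vanishes at the pins, which occupy at least three distinct positions, so $\xi=0$. The claim follows from \eqref{eq:Test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
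We use induction on $k$. If $k=0$, then $\pi$ is the identity, there is one (empty) matching, and there are no relations.

Let $k\ge1$. By \eqref{eq:Split} and the inductive hypothesis, $\dim\Rel'=\abs{\Mat}-\sum_ad_a$. By Lemma \ref{lem:Key}(iii), the map $\iota$ is injective and $\iota(E)\cap\iota(E)^\perp=0$. By Lemma \ref{lem:Key}(ii), it follows that $\Rel$ contains the direct sum $\Rel'\oplus\iota(E)$. Lemma \ref{lem:Key}(i) now gives
\[
\dim\Rel\ \ge\ \Big(\abs{\Mat}-\sum_ad_a\Big)+\Big(\sum_ad_a-d\Big)\ =\ \abs{\Mat}-d.
\]
Corollary \ref{cor:Upper} is the opposite inequality.
\end{proof}

\begin{rem}
The proof gives an orthogonal decomposition $\C^{\Mat}=\Rel\oplus\bigoplus_z\C\,[\mu^z]$, where $z$ runs over a general fiber of $\pi$. Thus $\C^{\Mat}/\Rel$ has a basis indexed by the solutions, canonical up to scaling.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:Sharp}]
We check that a matching $m$ has a nonzero coefficient in some relation if and only if it is collapsible. Suppose it has a nonzero coefficient in \eqref{eq:Relation}, and let $A=\bigcup_{j\in J}T_j$. The $\abs J\ge\abs A-1$ marks $m(j)$ with $j\in J$ lie in $A$, and each has two parents in $A$.

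Conversely, suppose $A$ shows that $m$ is collapsible. Let $J$ be the set of $j$ for which $m(j)$ lies in $A$ and has at least two parents in $A$. Then $\abs J\ge\abs A-1\ge1$. For $j\in J$, let $T_j$ consist of $m(j)$ and two such parents, and for $j\notin J$ let $a_j=m(j)$. This defines a relation in which $m$ has a nonzero coefficient.

So $\Rel$ lies in the span of the collapsible matchings, and it is nonzero if there is one. Both statements follow from Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Corollary \ref{cor:Sharp} recovers the theorem of \cite{Sil23}. There the marks are the sides of a triangulated polygon. Each vertex $v$ gives the pair $H_v$ of sides at $v$, and each diagonal $vw$ gives the set $H_v\cup H_w$. Pin a side of an ear together with its two neighboring sides. Starting with that ear, add the triangles one at a time, each along a diagonal already present.

A triangle that is not internal brings either nothing new, or one new diagonal and one new mark. An internal triangle attached along $vw$ brings two new marks $a,b$ and the two new sets $H_v\cup\{a,b\}$ and $H_w\cup\{a,b\}$. A matching must assign the new sets to the new marks at every step. Hence $\abs{\Mat}=2^I$, where $I$ is the number of internal triangles.

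Suppose some matching is collapsible, with witness $A$. Then $A$ contains at most one pin. Consider the first step after which at least two marks of $A$ are present. If none was present before, the two new marks each have only one parent in $A$, which is not allowed. So exactly one mark $c\in A$ was present before, and $c$ is the exception. A new mark in $A$ must then have both $c$ and a second new mark of $A$ as parents. This forces $c\in H_v\cap H_w=\emptyset$. Thus no matching is collapsible, and $d=2^I$.
\end{rem}

Here is a family in which the matching bound is strict and the correction has a closed form.

\begin{cor}
Let $k\ge3$, and let $T_1,\ldots,T_k$ be triples in a $k$-element set $X$. Suppose that any $r$ of them cover at least $r+2$ elements, for $1\le r\le k-2$. Add $k$ new marks $p_1,\ldots,p_k$ as pins, and put $S_j=T_j\cup\{p_j\}$. Then $d=\abs{\Mat}-k-2$.
\end{cor}
\begin{proof}
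Any $k-2$ of the triples cover $X$, so each element lies in at least three of them, and hence in exactly three. The incidence graph is therefore cubic, and the hypothesis forces it to be connected.

Let $[\nu]\ne0$ satisfy \eqref{eq:Crowded}. Then $\abs J\ge2$, and some matching sends $J$ into $A\cap X$, so $A$ contains at most one pin. If it contains $p_i$, remove $p_i$ from $A$ and, if $i\in J$, remove $i$ from $J$; condition \eqref{eq:Crowded} still holds. Now $\nu_j$ is a multiple of $\rho_j^{T_j}$ for each $j\in J$, and the hypothesis gives $\abs J\ge k-1$. Conversely, any $k-1$ of the triples $T_j$ give relations.

After rescaling each basis vector $m$ by $\prod_j\rho^{T_j}_{j,m(j)}$, we see that $\Rel$ is spanned by the sums $\sum_{m(j)=a}m$ with $a\in T_j$. So $\dim\Rel$ is the dimension of the linear span of the incidence vectors of the matchings. The perfect matching polytope of a connected cubic bipartite graph with $2k$ vertices contains the point $(1/3,\ldots,1/3)$, so by Birkhoff's theorem it has dimension $3k-(2k-1)=k+1$. Its affine span misses the origin. Hence $\dim\Rel=k+2$.
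\end{proof}

\section{Quadrangulations and proof of Theorem \ref{thm:planar}}
Let $G$ and $e_0=ss'$ be as in the introduction. Let $f_0$ be a face containing $e_0$, and take $P=\{s,s',f_0\}$. The sets $S_e$ are indexed by the edges $e\ne e_0$, and $v,f,w,g$ always denote the marks of $S_e$ in counterclockwise order.

\begin{lem}\label{lem:Lower}
$d\ge\beta(G)$.
\end{lem}
\begin{proof}
Take variables $x_v$ for the vertices and $y_f$ for the faces, normalized by $x_s=0$, $x_{s'}=1$ and $y_{f_0}=0$. Consider the rational map $\Phi_\epsilon$ with coordinates
\[
\Phi_\epsilon(x,y)_e=\frac{(x_w-x_v)(y_g-y_f)}{(1-\epsilon x_vy_g)(1-\epsilon x_wy_f)}\qquad(e\ne e_0).
\]
For $\epsilon\ne0$, the formulas $z_v=\epsilon x_v$ and $z_f=1/y_f$ give birational coordinates on $M_{0,V}$, in which $\Phi_\epsilon(x,y)_e=(1-q_e)/\epsilon$. So $\Phi_\epsilon$ has degree $d$. By the implicit function theorem, it suffices to find $\beta(G)$ nondegenerate solutions of $\Phi_0(x,y)=(1,\ldots,1)$. We follow \cite{AK17}.

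Fix a bipolar orientation. The inequalities $x_v<x_w$, for all directed edges $v\to w$, define a nonempty bounded open polytope. The function $\sum_{e\ne e_0}\log\abs{x_w-x_v}$ attains a maximum on it. At the maximum, the flow $1/(x_w-x_v)$ from $v$ to $w$ is conserved at every vertex other than $s$ and $s'$. A suitable value on $e_0$ makes it a circulation. By planarity, there is a function $y$ on the faces with $y_{f_0}=0$ and $y_g-y_f=1/(x_w-x_v)$ for $e\ne e_0$. This gives a solution, and different orientations give different solutions.

A vector $(\dot x,\dot y)$ in the kernel of $d\Phi_0$ at this solution satisfies
\[
\dot y_g-\dot y_f=-\frac{\dot x_w-\dot x_v}{(x_w-x_v)^2}\qquad(e\ne e_0).
\]
Summing around each vertex other than $s$ and $s'$ shows that $\dot x$ is harmonic there, for positive edge weights. Since $\dot x_s=\dot x_{s'}=0$, the maximum principle gives $\dot x=0$. Then $\dot y=0$, because the dual graph remains connected when the edge dual to $e_0$ is removed.
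\end{proof}

In particular $\Mat\ne\emptyset$, by Corollary \ref{cor:Upper}. Now assign real values $q_e>1$ to the edges $e\ne e_0$. The identity
\begin{equation}\label{eq:Plucker}
q_e-1=\frac{(z_w-z_v)(z_g-z_f)}{(z_g-z_v)(z_f-z_w)}
\end{equation}
shows that each value is realized by real numbers $t_{e,v}<t_{e,w}<t_{e,f}<t_{e,g}$. We use these numbers to define $R_e$ and the form on $\C^{\Mat}$. Lemmas \ref{lem:Fit} and \ref{lem:Orthogonal} still apply, since they require no genericity.

\begin{lem}\label{lem:Definite}
The real numbers $\langle m,m\rangle$, for $m\in\Mat$, all have the same sign.
\end{lem}
\begin{proof}
Join the midpoint of every edge $e$ of $G$, including $e_0$, to the four marks of $S_e$. This draws a bipartite graph $\Lambda$ on the sphere, whose faces are quadrilaterals of the form $(v,e,f,e')$. For $e\ne e_0$, label the segment from $e$ to $a$ with the sign of $\omega_{e,a}$. Counterclockwise around $e$, the labels at $v,f,w,g$ are $-,-,+,+$. Thus two consecutive labels agree when a face of $G$ follows a vertex, and differ when a vertex follows a face. In a quadrilateral $(v,e,f,e')$, one of these cases occurs at $e$ and the other at $e'$. So the labels around each quadrilateral not containing $e_0$ have product $-1$.

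Let $m,m'\in\Mat$. Consider a cycle of length $2l$ in their symmetric difference, and call the side not containing $e_0$ its inside. If there are $r$ nodes of $\Lambda$ inside, then Euler's formula shows that there are $l+r-1$ quadrilaterals inside. The pins are adjacent to $e_0$, so none is inside. Hence the $r$ inside nodes are matched to one another by $m$, and $r$ is even. The labels on the cycle therefore have product $(-1)^{l-1}$, which is the sign of a cyclic permutation of length $l$. Multiplying over all the cycles gives $\langle m,m\rangle\langle m',m'\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Represent the solutions by vectors $z\in\C^V$ with the pins at real positions $z_s<z_{s'}<z_{f_0}$. Any finite number of solutions can be represented using the same three positions.

\emph{The solutions are real and nondegenerate.} Let $z$ be a solution, and let $\mu$ be a tuple of nonzero vectors fitting $z$. Then $\bar\mu$ fits $\bar z$. By Lemmas \ref{lem:Fit} and \ref{lem:Definite},
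\[
\langle[\mu],[\bar\mu]\rangle=\sum_{m\in\Mat}\langle m,m\rangle\prod_e\abs{\mu_{e,m(e)}}^2\ne0.
\]
Lemma \ref{lem:Orthogonal} gives $z=\bar z$. We may then take $\mu$ real, so that $\langle[\mu],[\mu]\rangle\ne0$. By Lemma \ref{lem:Fit}, this says that the Jacobian of $\pi$ is nonzero at $z$.

\emph{Each solution defines a bipolar orientation.} Label each edge $vf$ of the vertex--face incidence graph with the sign of $z_f-z_v$. Since $q_e>0$, these signs have product $1$ around each quadrilateral $S_e$ with $e\ne e_0$, and hence around every cycle. So there are signs $\sigma_a$ for $a\in V$, unique up to a common factor, such that the numbers
\[
\delta_{ab}=\sigma_a\sigma_b(z_b-z_a)
\]
satisfy $\delta_{vf}>0$ whenever the vertex $v$ lies on the face $f$. Direct each edge of $G$ from $v$ to $w$ if $\delta_{vw}>0$. Our choice of pin positions gives $\delta_{ss'}\delta_{sf_0}\delta_{s'f_0}>0$, so $e_0$ is directed from $s$ to $s'$. For $e\ne e_0$, equation \eqref{eq:Plucker} shows that $\delta_{vw}$ and $\delta_{fg}$ have the same sign. We also have
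\[
\frac1{z_f-z_w}-\frac1{z_f-z_v}=\frac{\delta_{vw}}{\delta_{vf}\delta_{wf}},\qquad
\frac1{z_f-z_v}-\frac1{z_g-z_v}=\frac{\delta_{fg}}{\delta_{vf}\delta_{vg}}.
\]
The first expression sums to zero around a face $f$, so no face is bounded by a directed cycle. The second sums to zero over the edges at a vertex $v$, so no vertex other than $s$ and $s'$ is a source or a sink.

Suppose there is a directed cycle. It bounds a disk whose interior misses $e_0$, and so misses $s$ and $s'$. Choose such a disk with the fewest faces. It is not a face, so it has an interior edge. Extend that edge forward and backward through interior vertices, until a vertex repeats or both ends reach the boundary. The result, completed by an arc of the boundary if necessary, contains a directed cycle bounding a smaller disk. This is a contradiction. Hence the orientation is acyclic. It has a source and a sink, and these can only be $s$ and $s'$ respectively.

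\emph{The orientation determines the solution.} Let $z$ and $z'$ define the same orientation, and let $\mu$ and $\mu'$ be real tuples of nonzero vectors fitting them. Fix $e\ne e_0$. Then $\delta_{ab}\delta'_{ab}>0$ for all distinct $a,b\in S_e$. The M\"obius transformation in the proof of Lemma \ref{lem:Fit} gives
\[
z_b-z_a=\frac{\kappa\,(t_{e,b}-t_{e,a})}{\omega_{e,a}\mu_{e,a}\,\omega_{e,b}\mu_{e,b}}
\]
for a real constant $\kappa\ne0$, and similarly for $z'$ with a constant $\kappa'$. Put $\eta_{e,a}=\sigma_a\sigma'_a\mu_{e,a}\mu'_{e,a}$. It follows that $\eta_{e,a}\eta_{e,b}$ has the sign of $\kappa\kappa'$ for all distinct $a,b\in S_e$. Four real numbers cannot have pairwise opposite signs, so the four numbers $\eta_{e,a}$ have the same sign. Therefore the sign of
\[
\prod_e\mu_{e,m(e)}\mu'_{e,m(e)}=\prod_{a\in V\setminus P}\sigma_a\sigma'_a\cdot\prod_e\eta_{e,m(e)}
\]
does not depend on $m\in\Mat$. Lemma \ref{lem:Definite} gives $\langle[\mu],[\mu']\rangle\ne0$, and Lemma \ref{lem:Orthogonal} gives $z=z'$.

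We have shown that every fiber over $(1,\infty)^{n-3}$ injects into the set of bipolar orientations. This region is Zariski dense, so $d\le\beta(G)$. By Lemma \ref{lem:Lower}, $d=\beta(G)$, and the injection is a bijection for general values.
\end{proof}

\begin{rem}
Theorem \ref{thm:planar} also counts matrix completions for the planar patterns considered in \cite{BBS18}. Index rows by the vertices of $G$ and columns by its faces. A general matrix of rank $2$ has entries $\alpha_v\alpha_f(z_f-z_v)$, so up to scaling rows and columns it is a point of $M_{0,V}$. Its entries at incident pairs $(v,f)$ determine the $q_e$, and each solution $z$ has a unique rescaled matrix with those entries. Hence a general partial matrix specified at the incident pairs has exactly $\beta(G)$ complex completions of rank $2$.
\end{rem}

\end{document}
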